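# The Tambara functor of a prism, by direct calculation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sulyma showed that for a prism $(A,I)$ the rings $A/I\phi(I)\cdots\phi^n(I)$ form a $C_{p^\infty}$-Tambara functor. His proof treats transversal prisms first and then extends to all prisms by animation. We give an elementary proof that treats all prisms at once. The transfers come from a one-line recursion, and a single congruence shows both that the higher norms are well defined and that they are compatible with transfers. We also prove that the functor is conservative, and that it is faithful on classically complete prisms. An example shows that faithfulness fails if non-separated prisms are allowed.

## 1. Introduction

Fix a prime $p$. Rings are commutative. Put
$$s(z_1,\dots,z_m)=\frac{(z_1+\dots+z_m)^p-z_1^p-\dots-z_m^p}{p}\in\mathbf Z[z_1,\dots,z_m].$$
A *$\delta$-ring* is a ring $A$ with a map $\delta:A\to A$ such that $\delta(0)=\delta(1)=0$ and
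$$\delta(x+y)=\delta(x)+\delta(y)-s(x,y),\qquad \delta(xy)=x^p\delta(y)+y^p\delta(x)+p\,\delta(x)\delta(y).$$
Then $\phi(x)=x^p+p\delta(x)$ is a ring endomorphism.

A *prism* [BS] is a $\delta$-ring $A$ with an invertible ideal $I$ such that $A$ is derived $(p,I)$-complete and $p\in I+\phi(I)A$. A map $(A,I)\to(B,J)$ of prisms is a map of $\delta$-rings carrying $I$ into $J$. We write
$$I_n=I\,\phi(I)\cdots\phi^n(I)A .$$

As in [S23], a $C_{p^\infty}$-Tambara functor has one ring for each finite subgroup, and is a compatible family of $C_{p^r}$-Tambara functors. The axioms are recalled in §3. We write $F,V,N$ for restriction, transfer and norm between consecutive subgroups.

**Theorem.** *Let $(A,I)$ be any prism.*

1. *There is a unique $C_{p^\infty}$-Tambara functor $\underline A$ whose ring at $C_{p^n}$ is $A/I_n$, whose restrictions are the quotient maps, and whose maps $V,N:A/I_{n-1}\to A/I_n$ satisfy*
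$$N(x)=\phi(x)-V(\delta(x))\qquad\text{for all }x\in A.$$
*Explicitly, one can choose $c_i\in A$ and $x_i\in I$ with $\sum c_i\delta(x_i)=1$. For any such choice, $V:A/I_{n-1}\to A/I_n$ is multiplication by $\pi_n$, where*
$$\pi_1=\sum c_i\phi(x_i),\qquad \pi_{n+1}=\frac{\phi(\pi_n)}{\delta(\pi_n)+\pi_n^{p-1}}. \tag{1}$$

2. *The assignment $(A,I)\mapsto\underline A$ is a conservative functor.*

3. *Two maps $(A,I)\to(B,J)$ that induce the same map $\underline A\to\underline B$ are equal, provided $B$ is $(p,J)$-adically separated. In particular, the functor is faithful on classically complete prisms, which include all bounded prisms.*

This is the main theorem of [S23]. Faithfulness is announced there without a separatedness hypothesis, but §5.1 shows that the hypothesis cannot be dropped. We do not discuss the integral variants in [S23, §5].

### Previous work

For perfect prisms, $\underline A$ is the Witt vector Tambara functor of Brun [Bru]. Its norm was made explicit by Angeltveit and Borger [Ang]. The norm formula for prisms is due to Sulyma [S20, S23].

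The only proof for general prisms that I know is [S23, Construction 3.3]. It has four steps.

* For transversal prisms (those with $A/I$ $p$-torsion-free), embed $A/I_n$ in $\prod_{i\le n}A/\phi^i(I)A$ using [AL], and describe the image.
* Verify the axioms in these coordinates, by comparison with Witt vectors or with the reciprocity formulas of Hill and Mazur [HM].
* Kan extend to a functor from animated prisms to animated Tambara functors.
* Return to ordinary Tambara functors by a Tor computation.

Mao [Mao, §2] recasts the transversal norm using a pullback square, and sketches an extension of the norm maps to animated prisms by derived methods.

### What is new

Our proof uses none of these four steps, and no Witt vectors, ghost coordinates or universal prisms. It takes place in the given ring $A$.

The point is to choose the elements $\pi_n$ correctly. It is known that $\phi^n(I)A$ contains an element congruent to $p$ modulo $I_{n-1}$ ([S20, Proposition 3.25], [BL, Lemma 2.2.8]). The recursion (1) is close to the induction that proves this; compare [Mao, Lemma 2.1].

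That congruence alone does not give a norm. For the prism $(\mathbf Z_p,(p))$ with $p$ odd, the generator $\pi=-p$ of $\phi(I)A$ is congruent to $p$ modulo $I$. Yet $\phi-\pi\delta$ sends $p$ to $2p$ modulo $p^2$, so it does not descend to a map $A/I\to A/I_1$.

The new observation (§2) is that the particular elements (1) give well-defined norms on every prism, and that the following identities come out of the same calculation:
$$\begin{aligned}
&\text{(T1)}&& FVx=px,\qquad FNx=x^p,\\
&\text{(T2)}&& V(x\cdot Fy)=Vx\cdot y,\\
&\text{(T3)}&& N(x+y)=Nx+Ny+Vs(x,y),\\
&\text{(T4)}&& NVx=p^{p-2}V^2(x^p).
\end{aligned}$$
That these identities suffice for a Tambara functor is remarked without proof at the end of [S23, §2.2]. We prove it in §3 by counting orbits. The uniqueness statement in the theorem and the counterexamples in §5 also appear to be new.

### Facts used without proof

Besides ordinary commutative algebra, we use the following standard facts about derived completeness with respect to a finitely generated ideal $\mathfrak a\subset A$ ([BS, §1.2], [St]).

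* If $A$ is derived $\mathfrak a$-complete, then $\mathfrak a$ lies in the Jacobson radical. This is the only use of completeness in part 1.
* Cones of maps of derived complete complexes, and cokernels of maps of derived complete modules, are derived complete. Classically complete modules are derived complete.
* (Derived Nakayama.) A derived $\mathfrak a$-complete complex $C$ with $C\otimes^L_AA/\mathfrak a=0$ is zero.

The last clause of part 3 is the fact that bounded prisms are classically $(p,I)$-complete [BS, Lemma 3.7].

## 2. The four identities hold

Let $A$ be a $\delta$-ring whose Jacobson radical $\mathfrak r$ contains $p$. For any ideal $\mathfrak m$ containing $p$,
$$x\equiv y \pmod{\mathfrak m^2}\quad\Longrightarrow\quad\delta(x)\equiv\delta(y)\pmod{\mathfrak m}. \tag{2}$$
Indeed, for $a,b\in\mathfrak m$ we have $\delta(x+ab)-\delta(x)=\delta(ab)-s(x,ab)\in\mathfrak m$. Since $\delta(p)=1-p^{p-1}$, it follows that $\delta(\pi)$ is a unit whenever $\pi\equiv p\pmod{\mathfrak r^2}$.

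For $\pi\in A$, put
$$N_\pi(x)=\phi(x)-\pi\delta(x)=x^p+(p-\pi)\delta(x).$$
Apply the sum rule for $\delta$ to the first expression and the product rule to the second. This gives
$$N_\pi(x+y)=N_\pi(x)+N_\pi(y)+\pi s(x,y), \tag{3}$$
$$N_\pi(xy)=N_\pi(x)N_\pi(y)+\pi(p-\pi)\delta(x)\delta(y). \tag{4}$$

**Definition.** A pair $(J,\pi)$, with $J\subset\mathfrak r$ an ideal and $\pi\in A$, is *admissible* if
$$\pi\equiv p\pmod J,\qquad \delta(\pi)\in A^\times,\qquad N_\pi(J)\subset\pi J .$$

Given an admissible pair, let $F:A/\pi J\to A/J$ be the quotient map, and define
$$V,N:A/J\to A/\pi J,\qquad Vx=\pi x,\qquad Nx=N_\pi(x).$$
The map $N$ is well defined by (3), because $s(x,y)\in yA$. It is multiplicative by (4), and $N(1)=1$. Identity (T1) holds because $\pi\equiv p\pmod J$, identity (T2) is clear, and (T3) is (3).

The next lemma builds the next level of the tower and proves (T4).

**Lemma 1.** *Let $(J,\pi)$ be admissible. Then $u=\delta(\pi)+\pi^{p-1}$ is a unit. Put $\pi'=\phi(\pi)/u$. Then $(\pi J,\pi')$ is admissible, and*
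$$N_{\pi'}(\pi x)\equiv p^{p-2}\pi'\pi x^p\pmod{\pi'\pi J}\qquad\text{for all }x\in A. \tag{5}$$

*Proof.* We have $\pi\in\mathfrak r$, so $u$ is a unit. From $u\pi'=\phi(\pi)=\pi^p+p\delta(\pi)$ we get
$$\pi'-p=u^{-1}\pi^{p-1}(\pi-p),\qquad N_{\pi'}(\pi)=\pi'\pi^{p-1}. \tag{6}$$
Thus $\pi'-p\in\pi J\subset\mathfrak r^2$, and so $\delta(\pi')$ is a unit. By (4) and (6),
$$N_{\pi'}(\pi x)\equiv N_{\pi'}(\pi)N_{\pi'}(x)=\pi'\pi\cdot\pi^{p-2}N_{\pi'}(x)\pmod{\pi'\pi J}.$$
Modulo $J$ we have $\pi\equiv\pi'\equiv p$, hence $\pi^{p-2}N_{\pi'}(x)\equiv p^{p-2}x^p$. This proves (5). Taking $x\in J$ in (5) gives $N_{\pi'}(\pi J)\subset\pi'\pi J$. ∎

It remains to start the induction. If $I=(d)$ with $\delta(d)$ a unit, one takes $\pi=\phi(d)/\delta(d)$, so that $N_\pi(d)=0$. The next lemma does the same without a generator.

**Lemma 2.** *Let $(A,I)$ be a prism. There are finitely many $c_i\in A$ and $x_i\in I$ with $\sum c_i\delta(x_i)=1$. For any such choice, $\pi=\sum c_i\phi(x_i)$ generates $\phi(I)A$, and $(I,\pi)$ is admissible.*

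*Proof.* Suppose that $\delta(I)$ lies in a maximal ideal $\mathfrak m$. Since $(p,I)\subset\mathfrak m$, we have $\phi(x)=x^p+p\delta(x)\in\mathfrak m^2$ for all $x\in I$. The prism condition then gives $p\equiv a\pmod{\mathfrak m^2}$ for some $a\in I$. By (2), the unit $\delta(p)$ lies in $\mathfrak m$, a contradiction. So the $c_i$ and $x_i$ exist.

We have $\pi-p=\sum c_ix_i^p\in I^2$. This gives the first two conditions for admissibility.

For $x,y\in I$, put
$$\omega(x,y)=\phi(x)\delta(y)-\phi(y)\delta(x).$$
Modulo $I$, the map $\delta|_I$ is additive and satisfies $\delta(ay)\equiv\phi(a)\delta(y)$ for $a\in A$. Hence $\omega$ induces an alternating $A$-bilinear map $I\times I\to A/I_1$, where $A$ acts on the target through $\phi$. Since $I$ is invertible, $\Lambda^2I=0$, so this map vanishes. Therefore, for $x\in I$,
$$N_\pi(x)=\phi(x)-\pi\delta(x)=\sum c_i\,\omega(x,x_i)\in I_1=I\cdot\phi(I)A.$$
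It follows that $\phi(I)A=\pi A+I\cdot\phi(I)A$. The ideal $\phi(I)A$ is finitely generated, so Nakayama's lemma gives $\phi(I)A=\pi A$. The last display now says that $N_\pi(I)\subset\pi I$. ∎

## 3. The four identities suffice

We recall Tambara's definition [Tam] for a finite group $G$. A Tambara functor assigns a ring $T(X)$ to each finite $G$-set $X$. To each map $f:X\to Y$ it assigns a ring map $f^*:T(Y)\to T(X)$ and maps $f_+,f_\bullet:T(X)\to T(Y)$ of additive and multiplicative monoids, respectively. There are two axioms.

**(M)** The three assignments are functorial, $T$ takes disjoint unions to products, and both $f_+$ and $f_\bullet$ satisfy base change for pullback squares.

**(D)** Given $X\xrightarrow{g}Y\xrightarrow{f}Z$, let $\Pi_fX$ be the $G$-set of pairs $(z,\sigma)$, where $z\in Z$ and $\sigma$ is a section of $g$ over $f^{-1}(z)$. Consider the evaluation map and the projections
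$$X\xleftarrow{\ e\ }Y\times_Z\Pi_fX\xrightarrow{\ f'\ }\Pi_fX\xrightarrow{\ \rho\ }Z .$$
Then $f_\bullet g_+=\rho_+f'_\bullet e^*$.

**Proposition 3.** *Let $R_0,R_1,\dots$ be rings, with ring maps $F:R_n\to R_{n-1}$, additive maps $V:R_{n-1}\to R_n$, and unital multiplicative maps $N:R_{n-1}\to R_n$. They form a $C_{p^\infty}$-Tambara functor with trivial Weyl actions if and only if (T1)–(T4) hold.*

*Proof.* Assume (T1)–(T4), and fix $G=C_{p^r}$. Let $T(X)$ be the product of one copy of $R_n$ for each orbit of $X$ with stabilizer $C_{p^n}$. A map of orbits of degree $p^k$ acts by $F^k$, $V^k$ and $N^k$. For a general map $f$, define $f^*$ orbit by orbit. Let $f_+$ add, and $f_\bullet$ multiply, the contributions of the orbits lying over a given orbit. These definitions are compatible as $r$ varies.

*Axiom (M).* Only base change needs checking, and it suffices to treat two maps of orbits, of degrees $p^j$ and $p^k$. Their pullback has $p^l$ orbits, where $l=\min(j,k)$. So base change says
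$$F^jV^kx=p^l\,V^{k-l}F^{j-l}x,\qquad F^jN^kx=(N^{k-l}F^{j-l}x)^{p^l}.$$
Both formulas follow from (T1).

*Reduction of (D).* Call $f$ *distributive* if (D) holds for every $g$. Distributive maps are clearly closed under disjoint union.

They are also closed under composition, by the following standard argument. Let $Y\xrightarrow fZ\xrightarrow hW$ be distributive, and put $P=\Pi_fX$ and $Q=\Pi_hP$. A section over $(hf)^{-1}(w)$ is a family of sections over the fibres $f^{-1}(z)$ with $h(z)=w$, so $Q=\Pi_{hf}X$. Applying (D) twice, with $\tilde e,h',\tilde\rho$ the maps attached to $P\to Z\to W$, gives
$$h_\bullet f_\bullet g_+=h_\bullet\rho_+f'_\bullet e^*=\tilde\rho_+h'_\bullet\tilde e^*f'_\bullet e^* .$$
The pullback of $f':Y\times_ZP\to P$ along $\tilde e:Z\times_WQ\to P$ is $Y\times_WQ\to Z\times_WQ$. Base change for this square turns the last expression into the right side of (D) for $hf$.

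Every map of finite $G$-sets is built by composition and disjoint union from maps of four kinds:

* isomorphisms;
* maps $\varnothing\to Z$;
* fold maps $Z\sqcup Z\to Z$;
* projections $G/K\to G/H$ with $[H:K]=p$.

For the first two kinds, (D) is trivial.

*Fold maps.* Here (D) says that for $g_i:X_i\to Z$ and $a_i\in T(X_i)$,
$$g_{1+}(a_1)\cdot g_{2+}(a_2)=\rho_+(\mathrm{pr}_1^*a_1\cdot\mathrm{pr}_2^*a_2),\qquad \rho:X_1\times_ZX_2\to Z. \tag{7}$$
Applying (T2) orbit by orbit gives $g_+(a\cdot g^*b)=g_+(a)\,b$ for every map $g$. By this formula and base change, both sides of (7) equal $g_{1+}(a_1\cdot g_1^*g_{2+}a_2)$.

*The projection $f:G/K\to G/H$.* Let $X_1,\dots,X_m$ be the orbits of $X$. Let $L_i\subset K$ be the stabilizer of the points of $X_i$, and write $[K:L_i]=p^{k_i}$. Take $a=(a_i)\in T(X)$ and put $b_i=V^{k_i}a_i$. By (T3), which implies $N(0)=0$, and induction on $m$, the left side of (D) is
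$$N\Big(\sum b_i\Big)=\sum N(b_i)+Vs(b_1,\dots,b_m). \tag{8}$$

The right side of (D) is a sum over the $H$-orbits of sections $\sigma$ of $g$ over the $p$-element set $H/K$. Each section has a *word* $w:H/K\to\{1,\dots,m\}$, defined by $\sigma(y)\in X_{w(y)}$. The group $H$ acts on words by rotation.

If the stabilizer $L$ of $\sigma$ lies in $K$, then $L$ fixes every point of $H/K$. In that case, the value of $f'_\bullet e^*a$ on the orbit of $\sigma$ is the product of the restrictions to $L$ of the $p$ elements $a_{w(y)}$. We now sort the sections by their words.

* *A nonconstant word $w$.* Its stabilizer is $K$, because $p$ is prime. So the $H$-orbits of sections whose word is a rotation of $w$ correspond to the $K$-orbits of sections with word $w$. The latter sections form the $K$-set $\prod_yK/L_{w(y)}$. By (7), applied to the $p$ maps $X_{w(y)}\to G/K$, the rotation class of $w$ contributes $V(\prod_yb_{w(y)})$. The sum over all nonconstant rotation classes is $Vs(b_1,\dots,b_m)$.

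* *The constant word $i$, with $k_i=0$.* There is one section, and it is fixed by $H$. It contributes $N(a_i)=N(b_i)$.

* *The constant word $i$, with $k=k_i>0$.* There are $p^{kp}$ sections. The stabilizer of each meets $K$ in $L_i\ne K$. Since the subgroups of $G$ form a chain, the stabilizer is $L_i$. So there are $p^{kp-k-1}$ orbits, and together they contribute $p^{kp-k-1}V^{k+1}(a_i^p)$. This equals $N(b_i)$. Indeed, (T1) and (T2) give $(V^jx)^p=p^{j(p-1)}V^j(x^p)$, so (T4) gives
$$N(V^ka_i)=p^{p-2}V^2\big((V^{k-1}a_i)^p\big)=p^{kp-k-1}V^{k+1}(a_i^p).$$

The total is (8), which proves (D).

Conversely, in a Tambara functor with trivial Weyl actions, (T1) is a case of base change and (T2) is a case of (7). The orbit count above shows that (T3) is (D) for $m=2$ and $k_1=k_2=0$, and that (T4) is (D) for $m=1$ and $k_1=1$. ∎

## 4. Proof of the theorem

**Existence.** By Lemma 2, the pair $(I,\pi_1)$ is admissible and $\pi_1$ generates $\phi(I)A$. By Lemma 1 and induction, the recursion (1) is defined, $\pi_n$ generates $\phi^n(I)A$, and $(I_{n-1},\pi_n)$ is admissible, with $\pi_nI_{n-1}=I_n$. So §2 gives maps $F,V,N$ between the rings $A/I_n$ that satisfy (T1)–(T3). Congruence (5) is (T4). Now apply Proposition 3.

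**Uniqueness.** Consider any Tambara structure as in part 1. The group $C_{p^r}$ acts trivially on the ring at $C_{p^r}$, and the restrictions are surjective and equivariant. So all Weyl actions are trivial, and (T1)–(T4) hold. By (T2), the map $V:A/I_{n-1}\to A/I_n$ is multiplication by $v_n=V(1)$. Since $V$ determines $N$, it suffices to show that $v_n=\pi_n$ in $A/I_n$.

From $N(x_i)=N(0)=0$ we get $\phi(x_i)=v_1\delta(x_i)$ in $A/I_1$. Multiplying by $c_i$ and summing gives $v_1=\pi_1$. If $v_n=\pi_n$ in $A/I_n$, then (T4) at $x=1$ reads
$$\phi(\pi_n)=v_{n+1}\big(\delta(\pi_n)+p^{p-2}\pi_n\big)\quad\text{in }A/I_{n+1}.$$
The bracket is a unit, and $\pi_{n+1}$ satisfies the same equation by (5). So $v_{n+1}=\pi_{n+1}$. In particular, $\underline A$ does not depend on the choice of the $c_i$ and $x_i$.

**Functoriality.** Let $\alpha:(A,I)\to(B,J)$ be a map of prisms. Then $\alpha(x_i)\in J$ and
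$$\sum\alpha(c_i)\,\delta(\alpha(x_i))=1. \tag{9}$$
If we construct $\underline B$ from this relation, its elements (1) are the $\alpha(\pi_n)$. Hence the maps $A/I_n\to B/J_n$ commute with $F$, $V$ and $N$.

**Conservativity.** We first check that $IB=J$; this is the rigidity lemma of [BS]. Since $J$ is invertible and $IB\subset J$, we have $IB=J\mathfrak b$ for an ideal $\mathfrak b$. If $\mathfrak b$ lay in a maximal ideal $\mathfrak m$, then each $\alpha(x_i)$ would lie in $\mathfrak m^2$, and (2) would contradict (9). So $IB=J$.

The map $I\otimes_AB\to J$ is therefore a surjection of invertible modules, hence an isomorphism. Thus $B\otimes_A^LA/I=B/J$. Now suppose that $\underline A\to\underline B$ is an isomorphism, so that $A/I\cong B/J$. The cone $C$ of $\alpha$ is derived $I$-complete and satisfies $C\otimes^L_AA/I=0$. By derived Nakayama, $\alpha$ is bijective. Since $IB=J$, it is an isomorphism of prisms.

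**Faithfulness.** Two maps that induce the same map $\underline A\to\underline B$ agree modulo every $J_n$. Each ideal $\phi^i(J)B$ lies in $(p,J)$, so $J_n\subset(p,J)^{n+1}$. If $B$ is $(p,J)$-adically separated, the two maps are equal. ∎

**Agreement with Sulyma's functor.** The structure maps described in [S23, §3.1] satisfy $N=\phi-V\delta$, so uniqueness identifies them with ours. Concretely, reduce our formulas modulo $\phi^i(I)A$ for $0\le i\le n$. They become
$$V(t_0,\dots,t_{n-1})=(pt_0,\dots,pt_{n-1},0),\qquad N(t_0,\dots,t_{n-1})=(t_0^p,\dots,t_{n-1}^p,\phi(t_{n-1})).$$
These are the defining formulas of [S23, Construction 3.3].

## 5. Complements

Nothing in this section is used in the proof of the theorem.

### 5.1. Faithfulness fails without separatedness

Let $S=\mathbf Z_p[[t]]$, with $\phi(t)=t^p$ and $d=t-p$. Then $(S,(d))$ is a prism. For an $S$-module $M$, give the square-zero extension $S\oplus M$ the $\delta$-structure
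$$\delta(a,m)=(\delta(a),-a^{p-1}m).$$
The two axioms follow by expanding to first order in $M$, and the construction is functorial in $M$. If $M$ is derived $(p,d)$-complete and has no $d$-torsion, then $(S\oplus M,(d))$ is a prism.

We adapt the standard example of a derived complete module that is not separated. Put $e_n=\phi(d)\cdots\phi^n(d)\in(p,t)^n$. Let $E$ be the module of sequences $(a_n)_{n\ge1}$ in $S$ that tend to zero $(p,t)$-adically. Set
$$M=\operatorname{coker}\big(E\to E,\ (a_n)\mapsto(e_na_n)\big).$$
The module $E$ is classically complete, so $M$ is derived complete.

The module $M$ has no $d$-torsion. Indeed, suppose that $db_n=e_na_n$ with $(a_n),(b_n)\in E$. The prime element $d$ does not divide $e_n$, as one sees by setting $t=p$. So $a_n=da_n'$ and $b_n=e_na_n'$. The $(p,t)$-adic order on $S$ is additive on products, so $(a_n')\in E$.

Let $m\in M$ be the class of $(e_n)$. It is nonzero, since $(1,1,\dots)\notin E$. For each $k$, it equals $e_k$ times the class of $(0,\dots,0,1,e_{k+1}/e_k,e_{k+2}/e_k,\dots)$, where the $1$ is in position $k$. Hence $dm$ is a nonzero element of $\bigcap_k de_kM$. The two maps of prisms
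$$S\oplus S\to S\oplus M,\qquad (a,b)\mapsto(a,0)\quad\text{and}\quad(a,b)\mapsto(a,b\,dm),$$
are distinct, but they induce the same map of Tambara functors.

### 5.2. $q$-PD pairs

Let $(D,I)$ be a $q$-PD pair [BS, Definition 16.2]. By definition, $q-1\in I$ and $\phi(x)-[p]_q\delta(x)\in[p]_qI$ for all $x\in I$. In particular $x^p\in(p,[p]_q)$ for $x\in I$, so $I$ lies in the Jacobson radical. Since $\delta([p]_q)$ is a unit, the pair $(I,[p]_q)$ is admissible. Lemma 1 and Proposition 3 then make the rings $D/[p^n]_qI$ into a $C_{p^\infty}$-Tambara functor, with no transversality hypothesis.

### 5.3. Cohomological does not imply crystalline

Sulyma conjectures in [S23, §3.2] that $I=(p)$ if and only if $\underline A$ is *cohomological*, meaning that $VFx=px$ and $NFx=x^p$. He proves this for $p=2$. The formulas above give a counterexample for every odd $p$.

Take $A=\mathbf Z_p[\epsilon]/(\epsilon^2)$ with $\phi(\epsilon)=0$, and put $d=p+\epsilon$. Then $d$ is a nonzerodivisor and $\phi(d)=p$. So $(A,(d))$ is a prism with $I_n=p^ndA$, and $(d)\ne(p)$.

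Since $p\ge3$, we have $d^{p-1}\in pA$. Taking $\pi_1=\phi(d)/\delta(d)$ gives $\pi_1-p=d^p/\delta(d)\in I_1$. Each $\pi_n$ lies in $pA$, so (6) and induction give $\pi_n-p\in I_n$ for all $n$. Hence $VFx=px$ and $NFx=x^p+(p-\pi_n)\delta(x)=x^p$ in $A/I_n$.
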